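\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}
\newtheorem*{question*}{Question}

\newcommand{\Myer}{\mathsf{Myer}}
\newcommand{\Rev}{\textup{\textsc{Rev}}}
\newcommand{\F}{\bm{F}}
\newcommand{\Find}{\bm{F}_{ind}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\ind}[1]{\mathbb{I}[#1]}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vv}{\overline{\varphi}}

\title{Tight Robustness of Myerson's Mechanism to $k$-wise Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Myerson's mechanism sells one item optimally when the bidders' values are
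mutually independent. Gravin and Wang (2024) showed that its revenue can
collapse under pairwise independence, and that under $3$-wise independence
it keeps at least a $1/64$ fraction of that revenue.

We show that the correct fraction is exactly $1/2$. The guarantee holds for
regular and irregular marginals, and it cannot be improved even for $4$-wise
independent priors with regular marginals. We also find the exponential rate
at which the loss disappears. Up to a factor polynomial in $k$, the largest
fraction of revenue lost on a $k$-wise independent prior is $\Phi^{-k}$,
where $\Phi=(1+\sqrt5)/2$ is the golden ratio.
\end{abstract}

\section{Introduction}

Myerson's mechanism~\cite{Myerson} is computed from the marginal distributions
of the bidders' values, and its optimality rests on the assumption that the
joint prior is their product. A seller can hope to test independence within
small groups of bidders, but hardly among all of them at once. Caragiannis,
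Gravin, Lu and Wang~\cite{CGLW} therefore proposed to study mechanisms under
limited independence, and they showed that pairwise independence is enough for
posted prices.

Gravin and Wang~\cite{GW} carried out this study for the optimal mechanism.
They proved that it can lose an unbounded factor on pairwise independent
priors, and only a constant factor on $3$-wise independent ones. The proof of
the latter result \cite[Theorem~3.2]{GW} gives the constant $64$, and we know of
no later improvement. This leaves open whether a seller who has checked every
triple of bidders risks $1\%$ or $98\%$ of her revenue. It also says nothing
about what she gains by checking larger groups.

\begin{question*}
Exactly how much revenue can Myerson's mechanism lose on a $3$-wise independent
prior, and how fast does the loss vanish as the degree of independence grows?
\end{question*}

\subsection{Model: Robustness Constants}

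We work in the model of~\cite{GW}. A prior $\F$ with marginals
$(\mathcal F_i)_i$ is \emph{$k$-wise independent} if every set of at most $k$
values is mutually independent. Let $\Find=\prod_i\mathcal F_i$. We write
$\Myer(\F)$ for the expected revenue on $\F$ of Myerson's mechanism built for
$\Find$.

\begin{definition}
The \emph{robustness constant} $c(k)$ is the least $c$ such that
\[
 c\cdot\Myer(\F)\ge\Myer(\Find)
\]
for any number of bidders, any marginals, and any $k$-wise independent $\F$
with these marginals.
\end{definition}

The sequence $c(k)$ is nonincreasing. The results of~\cite{GW} read
$c(2)=\infty$ and, for a tie-breaking rule chosen in their proof, $c(3)\le64$.

\subsection{Our results}

\begin{enumerate}
\item We construct $4$-wise independent priors with regular marginals on which
the revenue is arbitrarily close to one half of $\Myer(\Find)$
(Theorem~\ref{thm:lower}). Ties have probability zero in these examples, so no
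tie-breaking rule can help.
\item Our main result is the matching guarantee
$\Myer(\F)\ge\frac12\Myer(\Find)$ for every $3$-wise independent prior, with
regular or irregular marginals (Theorem~\ref{thm:main}). Hence
\[
 c(3)=c(4)=2 .
\]
In the worst case, the fourth degree of independence adds nothing to the third.
\item For all $k\ge3$ we prove
$\Phi^{1-k}/\sqrt5\le c(k)-1\le O(k^8\Phi^{-k})$, where $\Phi=(1+\sqrt5)/2$
(Theorem~\ref{thm:rate}).
\end{enumerate}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & $k=3$ & $k=4$ & $k\to\infty$\\ \hline
Gravin and Wang~\cite{GW} & $\le64$ & $\le64$ & $\le64$\\ \hline
This paper & $=2$ & $=2$ & $=1+\Phi^{-k+O(\log k)}$\\ \hline
\end{tabular}
\caption{The robustness constant $c(k)$ of Myerson's mechanism.}
\end{table}

We do not determine $c(k)$ exactly for $k\ge5$, and we do not revisit the
pairwise bounds of~\cite{GW} for second-price auctions.

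\paragraph{Techniques.}
From~\cite{GW} we take the idea of conditioning on two bidders and applying the
union bound to the rest. They use it at a single threshold, and we use it at
every level of virtual values. This gives the ratio $1/2$ to first order when
high virtual values are rare, but leaves a deficit of second order. We recover
the deficit from outcomes in which the runner-up is too weak for the union
bound to apply. A weak runner-up lowers the price of a bidder only if that
bidder has substantial probability mass above the runner-up's level, and this
cannot hold for all bidders at once. A charging argument makes the trade-off
quantitative.

Our examples start from the marginals in the pairwise counterexample
of~\cite{GW}, where one nearly equal-revenue bidder faces many cheap
competitors. We place the competitors on widely separated scales, so that the
correlation can be chosen separately on each scale. For large $k$, both bounds
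reduce to one moment problem for the Poisson distribution. We estimate its
value with Bessel functions from below, and with Fekete points and Jensen's
formula from above.

\subsection{Related Work}

Prophet inequalities and contention resolution under pairwise independence are
studied in~\cite{CGLW,DKP,GHKL}. The recent paper of Abdallah and
Wajc~\cite{AW} improves the single-item bounds and the resulting guarantees for
posted prices. Our concern is instead the unmodified optimal mechanism.

The probability that none of several $k$-wise independent events occurs is a
classical subject. Even et al.~\cite{EGLNV} showed that it is within
$2^{-\Omega(k)}$ of its value under mutual independence. For min-wise hashing
the error is $2^{-\Theta(k)}$ by Indyk~\cite{Indyk} and P\u{a}tra\c{s}cu and
Thorup~\cite{PT}. These results suggest an exponential decay of $c(k)-1$, but
do not identify its base. Bounding such probabilities through moments and
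one-sided polynomials is a known method, as is the use of polynomials with
roots at pairs of adjacent integers; see~\cite{BP,BGP,PYY}. Weighted Fekete
points are a standard tool of potential theory~\cite{ST}.

\section{Preliminaries}\label{sec:prelim}

Values are nonnegative. As usual we assume $\tau\Pr[v_i\ge\tau]\to0$ as
$\tau\to\infty$, which holds if the means are finite. We write
$x^+=\max\{x,0\}$. Each value is a nonincreasing function $v_i=V_i(U_i)$ of a
quantile $U_i$ that is uniform on $(0,1)$. We randomize independently inside
atoms, so the quantiles are $k$-wise independent whenever the values are. The
\emph{ironed virtual value} $\vv_i(u)$ is the derivative of the concave hull of
the revenue curve $uV_i(u)$. A marginal is \emph{regular} if this curve is
concave.

\paragraph{Ties \& payments.}
We count the seller as one more participant, whose value and virtual value are
$0$ and whose quantile is independent of everything else. Let $n\ge2$ be the
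number of participants. Myerson's mechanism gives the item to the participant
with the largest ironed virtual value and charges her the lowest value in her
support with which she would win (an infimum in general). Ties are broken by an
arbitrary fixed priority order. Our bounds hold for every order, and hence also
for uniformly random tie-breaking.

We use Myerson's payment identity~\cite{Myerson} in the following form. Fix the
bids of the others, and let $S$ be the set of quantiles with which $i$ wins.
Then her price is $\E[\vv_i(U)\mid U\in S]$ for a uniform $U$. In particular,
$\Myer(\Find)=\E_{\Find}[\max_i\vv_i(U_i)]$.

\paragraph{Arrival times.}
Rank all pairs $(i,u)\in[n]\times(0,1)$ by decreasing $\vv_i(u)$, then by
priority, then by increasing $u$. The \emph{arrival time} $T_i\in[0,n]$ is the
total Lebesgue measure of the pairs ranked ahead of $(i,U_i)$. Arrival times
inherit $k$-wise independence, and the first participant to arrive wins. Their
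distribution functions $q_i(t)=\Pr[T_i\le t]$ satisfy
\[
 \textstyle\sum_{i}q_i(t)=t\qquad(0\le t\le n),
\]
so each $q_i$ is Lipschitz. Put $M_i=\min_{j\ne i}T_j$. For $s\in[0,n]$ define
\[
 h_i(t)=\frac{q_i(\min\{s,t\})}{q_i(t)},\qquad
 \Rev(s)=\sum_i\E_{\F}\big[\ind{T_i<M_i}\,h_i(M_i)\big],\qquad
 Q(s)=1-\prod_i(1-q_i(s)),
\]
with $0/0=0$. Note that $\Rev(s)$ is nondecreasing in $s$ and $Q(s)\ge1-e^{-s}$.

\begin{lemma}\label{lem:layers}
Let $\F$ be pairwise independent. If $\Rev(s)\ge\rho\,Q(s)$ for all $s$, then
$\Myer(\F)\ge\rho\,\Myer(\Find)$.
\end{lemma}
\begin{proof}
There is a nonincreasing function $\varphi$ with $\vv_i(U_i)=\varphi(T_i)$
almost surely for all $i$. By the payment identity, the winner $i$ pays
$q_i(M_i)^{-1}\int_0^{M_i}\varphi^+\dd q_i$. Here $\varphi$ may be replaced by
$\varphi^+$ because a negative virtual value never beats the seller. For $y>0$
the set $\{\varphi>y\}$ is an initial interval, say of length $s(y)$. Writing
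$\varphi^+=\int_0^\infty\ind{\varphi>y}\dd y$ gives
\[
 \Myer(\F)=\int_0^\infty\Rev(s(y))\dd y,\qquad
 \Myer(\Find)=\int_0^\infty Q(s(y))\dd y.\qedhere
\]
\end{proof}

\paragraph{A moment problem.}
Let $\pi_a(j)=e^{-a}a^j/j!$. Let $L_d(a)$ be the infimum of $\nu(0)$ over the
probability distributions $\nu$ on $\{0,1,2,\dots\}$ whose first $d$ moments
equal those of $\pi_a$. Then $0\le L_d(a)\le e^{-a}$, and adding an independent
Poisson variable shows that $L_d$ is nonincreasing. Define
\[
 \eps_d=\int_0^\infty\big(e^{-a}-L_d(a)\big)\dd a
       =1-\int_0^\infty L_d(a)\dd a .
\]

\begin{lemma}\label{lem:half}
$\eps_1=\eps_2=1/2$.
\end{lemma}
\begin{proof}
Markov's inequality gives $(1-a)^+\le L_1(a)\le L_2(a)$. For the converse, let
$\nu$ be the distribution on two consecutive integers with mean $a>0$. It has
$\nu(0)=(1-a)^+$ and variance below $a$. For large $m$, let $\nu_m$ put mass
$m^{-3/2}$ at $m$ and the rest on two consecutive integers, again with mean
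$a$. Its variance tends to infinity and $\nu_m(0)\to(1-a)^+$. Some mixture of
$\nu$ and $\nu_m$ has variance $a$, so $L_2(a)\le(1-a)^+$.
\end{proof}

\section{The Robustness Constant of Myerson's Mechanism for $k=3,4$}

We show $c(4)\ge2$ in Section~\ref{sec:lower} and $c(3)\le2$ in
Section~\ref{sec:upper}.

\subsection{Myerson's Mechanism May Lose Half of Its Revenue}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every $k\ge3$ we have $1/c(k)\le1-\eps_{k-2}$, even for regular marginals.
In particular, $c(3)\ge c(4)\ge2$.
\end{theorem}
\begin{proof}
Let $d=k-2$ and fix a small $\delta>0$. All bits below equal $1$ with
probability $\delta$, and $\Pi$ denotes their product law in the appropriate
dimension. For $g\ge1$, let $\mathcal A_g$ minimize the probability of the
all-zero vector among the $d$-wise independent laws on $g-1$ bits that satisfy
$\mathcal A_g\le\Pi/\delta$ pointwise. Call the minimum $\ell_\delta(g)$.

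\begin{claim}\label{clm:limit}
$\limsup_{\delta\to0}\sum_{g\ge1}\delta\,\ell_\delta(g)\le1-\eps_d$.
\end{claim}
\begin{proof}
The sum equals $\int_0^\infty\ell_\delta(\lceil a/\delta\rceil)\dd a$. Since
$\Pi$ is feasible, the integrand is at most $e^{1-a}$. By the reverse Fatou
lemma it suffices to show $\limsup_\delta\ell_\delta(g)\le L_d(a)$ for fixed
$a>0$ and $g=\lceil a/\delta\rceil$.

Take $\nu$ as in the definition of $L_d(a)$ and $\xi\in(0,1)$. Let
$\mathrm{Bin}$ be the binomial law with parameters $g-1$ and $\delta$, and put
\[
 \nu'=(1-\xi)\,\nu|_{[0,m]}+\xi\,\mathrm{Bin}+\kappa .
\]
Here $\kappa$ is the unique signed measure on $\{0,\dots,d\}$ for which $\nu'$
and $\mathrm{Bin}$ have the same moments of orders $0,\dots,d$. It tends to zero
when first $\delta\to0$ and then $m\to\infty$, whereas
$\mathrm{Bin}(j)\to\pi_a(j)>0$. So for a fixed large $m$ and all small $\delta$
we have $|\kappa|\le\xi\,\mathrm{Bin}$. Then $\nu'$ is a probability
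distribution, $\nu'(0)\le\nu(0)+2\xi$, and $\nu'/\mathrm{Bin}$ stays bounded as
$\delta\to0$.

Draw $N\sim\nu'$ and set a uniformly random subset of $N$ bits to $1$. Any
$j\le d$ given bits all equal $1$ with probability
$\E\binom Nj/\binom{g-1}j=\delta^j$. This law is therefore feasible for small
$\delta$, and $\ell_\delta(g)\le\nu(0)+2\xi$.
\end{proof}

We raise the degree of independence twice by the following observation. Suppose
that $X\sim\Pi$, and that given any value of a variable $Y$ the bits of $X$ are
$j$-wise independent with unchanged marginals. Then $(X,Y)$ is $(j+1)$-wise
independent, because $j+1$ coordinates either omit $Y$ or include at most $j$
bits of $X$.

\emph{The prior.} Fix $G$. For $g\le G$ define a law $\mathcal D_g$ on bits
$X_1,\dots,X_G$ as follows. The bits $X_g,\dots,X_G$ are independent. The first
$g-1$ bits follow $\mathcal A_g$ if $X_g=1$, and
$(\Pi-\delta\mathcal A_g)/(1-\delta)$ otherwise. By the observation,
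$\mathcal D_g$ is $(k-1)$-wise independent. Let $\Gamma$ be the index of the
first $1$, with $\Gamma=G+1$ if there is none. Then
$\Pr_{\mathcal D_g}[\Gamma=g]=\delta\,\ell_\delta(g)$.

Let $0<\eta<\min_x\Pi(x)$, let $w_g=\eta^{G+1-g}$ for $0\le g\le G+1$, and draw
$U$ uniformly from $(0,1)$.
\begin{description}
\item[if $U\in(w_{g-1},w_g)$ with $1\le g\le G$:] draw $X\sim\mathcal D_g$.
\item[otherwise:] draw $X$ from the law proportional to
$\Pi-\sum_{g=1}^G(w_g-w_{g-1})\mathcal D_g$. This measure is nonnegative
because the weights add up to less than $\eta$.
\end{description}
Then $X\sim\Pi$, and by the observation $(X,U)$ is $k$-wise independent.

\emph{The bidders.} Bidder $0$ has value $\min\{1/U,1/w_0\}+\eta(2-U)$. Her
revenue curve $\min\{1,u/w_0\}+\eta u(2-u)$ is strictly concave, with slope
$2\eta(1-u)$ for $u>w_0$. Bidder $g\in[G]$ has the piecewise linear revenue
curve through $(0,0)$, $(\delta,\delta\alpha_g)$ and $(1,0)$, where
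$\alpha_g=2\eta(1-w_g)$. If $X_g=1$, her value and virtual value equal
$\alpha_g$. If $X_g=0$, her quantile is drawn independently from $(\delta,1)$
and her virtual value is negative. All marginals are regular.

\emph{The revenue.} Bidder $0$ always accepts the price $1$, so
$\Myer(\Find)\ge1$. In Myerson's mechanism she wins when $U<w_\Gamma$ and then
pays at most $1/w_\Gamma+2\eta$. Any other winner pays at most $2\eta$. Since
$w_{g-1}/w_g=\eta$,
\[
 \Myer(\F)\le2\eta+\sum_{g=1}^{G+1}\Pr[\Gamma=g\mid U<w_g]
 \le2\eta+\sum_{g=1}^G\big(\delta\,\ell_\delta(g)+\eta\big)+(1-\delta)^G .
\]
Let $\eta\to0$, then $G\to\infty$, then $\delta\to0$. Claim~\ref{clm:limit} and
Lemma~\ref{lem:half} finish the proof.
\end{proof}

\subsection{$3$-Wise-Robustness with Constant $2$}\label{sec:upper}

\begin{theorem}\label{thm:main}
For any marginals and any $3$-wise independent prior $\F$,
$\Myer(\F)\ge\frac12\Myer(\Find)$.
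\end{theorem}
\begin{proof}
By Lemma~\ref{lem:layers} we may fix $s>0$ and prove $\Rev(s)\ge Q(s)/2$. Let
$p_i=q_i(s)$, so that $\sum_ip_i=s$, and let $K$ be the number of arrivals by
time $s$. When $K\ge2$ the winner has $h_i(M_i)=1$. Therefore
\begin{equation}\label{eq:split}
 \Rev(s)=Y+\sum_iZ_i,\qquad Y=\Pr[K\ge2]+\tfrac23\Pr[K=1],
\end{equation}
where
\[
 Z_i=\E\big[\ind{T_i\le s<M_i}\,(h_i(M_i)-\tfrac23)\big]
    +\E\big[\ind{s<T_i<M_i}\,h_i(M_i)\big].
\]
The proof has three steps.
\begin{enumerate}
\item We bound the law of $M_i$ given $T_i$ and deduce a lower bound on $Z_i$.
\item We add these bounds up by a charging argument, which removes all
dependence on the functions $q_i$ after time $s$.
\item We compare the result with $Q(s)/2$.
\end{enumerate}

\paragraph{Step 1: one participant.}
Let
\[
 \psi(q)=\frac2{\sqrt{1-q}}-2,\qquad \Psi(t)=\sum_j\psi(q_j(t)),\qquad
 x(t)=\tfrac12\big(1-\Psi(t)^2\big)^+,
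\]
with $\psi(1)=\infty$. We have $q\le\psi(q)\le q/(1-q)$ and
$\psi'=(1+\psi/2)^3$. Fix $i$ and define, with all indices different from $i$,
\[
 \Lambda(t)=\sum_{j}q_j(t),\qquad
 B_i(t)=1-\Lambda(t)+\sum_{j<l}q_j(t)q_l(t),\qquad
 \theta(t)=\frac1{1+\sum_{j}\psi(q_j(t))}.
\]
Since $-\mathrm dB_i=\sum_{j\ne i}(1-\Lambda+q_j)\dd q_j$, the function $B_i$ is
nonincreasing while $\Lambda\le1$. Also $B_i\le1/2$ when $\Lambda=1$. Let $\tau$
be the first time with $B_i(\tau)=1/2$, and put $b_i(t)=B_i(\min\{t,\tau\})$.
Thus $b_i$ decreases from $1$ to $1/2$.

\begin{claim}\label{clm:conditional}
For almost every value $u$ of $T_i$ and all $t'\le t$, conditionally on $T_i=u$,
\begin{align}
 \Pr[M_i>t]&\le b_i(t)-\big(\tfrac12-\theta(t)\big)^+,\label{eq:tail}\\
 \Pr[t'<M_i\le t]&\ge b_i(t')-b_i(t)+\big(x(t')-\theta(t)\big)^+.
 \label{eq:window}
\end{align}
\end{claim}
\begin{proof}
Given $T_i=u$, the other arrival times are pairwise independent with unchanged
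marginals. Bonferroni's inequality at time $\min\{t,\tau\}$ gives
$\Pr[M_i>t]\le b_i(t)$.

Next we show $\Pr[M_i>t]\le\theta(t)$, a second-moment bound of the kind used
in~\cite{CGLW,BGP}. It is trivial if some $q_j(t)=1$ or all $q_j(t)=0$.
Otherwise let $O=\sum_{j\ne i}q_j(t)/(1-q_j(t))$. The variable
$\sum_{j\ne i}(q_j(t)-\ind{T_j\le t})/(1-q_j(t))$ has mean $0$ and variance $O$,
and it equals $O$ when $M_i>t$. Cantelli's inequality gives
$\Pr[M_i>t]\le1/(1+O)\le\theta(t)$. As $b_i\ge1/2$, the two bounds
imply~\eqref{eq:tail}.

For~\eqref{eq:window}, condition also on $T_j$ and apply the union bound to the
remaining participants:
\[
 \Pr[t'<M_i\le t]\ge\sum_{j\ne i}
 \int_{\min\{t',\tau\}}^{\min\{t,\tau\}}(1-\Lambda+q_j)\dd q_j=b_i(t')-b_i(t).
\]
This suffices unless $x(t')>\theta(t)$, in which case $\Psi(t')<1$. Then at time
$t'$ we have $1-\Lambda\ge b_i-\frac12+x$. Indeed, for $t'\le\tau$ this follows
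from $\sum_{j<l}q_jq_l\le\Psi^2/2$, and for $t'>\tau$ from
$x\le1-\Psi\le1-\Lambda$. Hence
\[
 \Pr[t'<M_i\le t]\ge1-\Lambda(t')-\theta(t)\ge b_i(t')-b_i(t)+x(t')-\theta(t).
 \qedhere
\]
\end{proof}

Assume $p_i>0$. For $w\in(0,1/2]$ let
\[
 t(w)=\min\{t\ge s:\theta(t)\le w\},\qquad r(w)=\frac{q_i(t(w))}{p_i},\qquad
 G(y)=\int_0^y\min\Big\{\frac23,\frac1{r(w)}\Big\}\dd w .
\]

\begin{claim}\label{clm:one}
$Z_i\ge p_i\big(\frac13b_i(s)-\frac12\big)+S_i$, where
$S_i=p_iG(1/2)+\int_s^nG(x(u))\dd q_i(u)$.
\end{claim}
\begin{proof}
For $z\in(0,1)$ let $D_z=\max\{t\in[s,n]:h_i(t)\ge z\}$. The conditions
$\theta(D_z)\le w$, $D_z\ge t(w)$ and $z\le1/r(w)$ are equivalent. So Fubini's
theorem gives, for $y\le1/2$ and $u\ge s$,
\[
 \int_0^{2/3}\big(y-\theta(D_z)\big)^+\dd z=G(y),\qquad
 \int_0^1\big(b_i(u)-b_i(D_z)\big)^+\dd z=\int_u^nh_i\,(-\mathrm db_i)=:I(u).
\]
Let $T_i=u\le s$. We have
\[
 \ind{M_i>s}\,(h_i(M_i)-\tfrac23)
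 =\int_{2/3}^1\ind{s<M_i\le D_z}\dd z-\int_0^{2/3}\ind{M_i>D_z}\dd z .
\]
Apply~\eqref{eq:window} without its last term to the first integral,
and~\eqref{eq:tail} to the second. The conditional expectation is at least
$I(s)-\frac23b_i(s)+G(1/2)$.

Let $T_i=u>s$. Then $\ind{M_i>u}\,h_i(M_i)=\int_0^1\ind{u<M_i\le D_z}\dd z$, and
by~\eqref{eq:window} the conditional expectation is at least $I(u)+G(x(u))$.
Levels with $D_z<u$ contribute to neither of these two terms, because for them
$x(u)>0$ implies $\theta(D_z)>1/2\ge x(u)$.

Finally we integrate over $u$. Since $q_ih_i=p_i$ on $[s,n]$,
\[
 p_iI(s)+\int_s^nI(u)\dd q_i(u)=\int_s^nq_ih_i\,(-\mathrm db_i)
 =p_i\big(b_i(s)-\tfrac12\big).\qedhere
\]
\end{proof}

\paragraph{Step 2: charging.}
The term $S_i$ is small compared with $p_i$ only if $q_i$ grows quickly after
time $s$, so we charge $i$ for this growth. Let $\beta_0=1-1/\sqrt3$. Put
$\chi(\beta)=2\beta-\beta^2$ for $0\le\beta\le\beta_0$, and
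$\chi(\beta)=\chi(\beta_0)=2/3$ for $\beta\ge\beta_0$. The AM--GM inequality and
monotonicity in $\beta$ give
\begin{equation}\label{eq:amgm}
 \min\{2/3,1/r\}+\beta^2(r-1)\ge\chi(\beta)\qquad(r\ge1,\ \beta\ge0).
\end{equation}
For a parameter $\gamma>0$ define
\[
 H(\gamma)=\int_0^{1/2}\!\chi(\gamma w)\dd w=
 \begin{cases}\frac\gamma4-\frac{\gamma^2}{24},&\gamma\le2\beta_0,\\[2pt]
 \frac13-\frac2{9\sqrt3\,\gamma},&\gamma\ge2\beta_0,\end{cases}
 \qquad
 \omega(a)=\begin{cases}\frac1{24}\big(1-\frac{16}9(1-a^2)^2\big)^+,&a\le1,\\[2pt]
 \frac1{3(1+a)^3},&a\ge1,\end{cases}
\]
and $W(s)=\int_s^\infty\omega(a)\dd a$. The next claim is proved in
Appendix~\ref{app:charge}.

\begin{claim}\label{clm:charge}
Suppose that $r(w)\ge A\ge1$ for all $w$, and that $\gamma\le0.95$ or $A=1$. Then
for every $y\in[0,1/2]$,
\[
 G(\tfrac12)+(A-1)\Big[G(y)+\frac{\gamma^2}{24}\big(1-\tfrac{64}9y^2\big)^+\Big]
 +\gamma^2\int_0^{1/2}w^2\,(r(w)-A)\dd w\ \ge\ H(\gamma).
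\]
\end{claim}

Let $t_1=\min\{t\ge s:\Psi(t)\ge1\}$ and $A=q_i(t_1)/p_i$. Since $\theta\le1/2$
implies $\Psi\ge1$, we have $t(w)\ge t_1$ and $r\ge A$. If $s\ge1$, then $t_1=s$
and $A=1$. From now on assume that $\gamma\le0.95$ or $s\ge1$.

Apply Claim~\ref{clm:charge} with $y=x(u)$ and average over $u\in(s,t_1]$ with
respect to $\mathrm dq_i$, whose total mass there is $p_i(A-1)$. (No averaging is
needed if $A=1$.) We get
\[
 S_i+\gamma^2\int_s^{t_1}\omega(\Psi)\dd q_i
 +\gamma^2\int_0^{1/2}w^2\big(q_i(t(w))-q_i(t_1)\big)\dd w\ge p_iH(\gamma).
\]
By Fubini's theorem the last integral equals
$\int_{t_1}^n\frac13\min\{\frac12,\theta\}^3\dd q_i$. Times with $\Psi=\infty$
contribute nothing, since there $\theta=0$ or $q_i=1$, and we omit them below.
At all other times
\[
 1+\Psi=1/\theta+\psi(q_i)\le\max\{2,1/\theta\}\,\big(1+\psi(q_i)/2\big).
\]
Thus $\frac13\min\{\frac12,\theta\}^3\le\omega(\Psi)\,\psi'(q_i)$ after time
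$t_1$; this is the reason for our choice of $\psi$. Using $\psi'\ge1$ before
time $t_1$, we conclude from Claim~\ref{clm:one} that
\[
 Z_i\ge p_i\big(\tfrac13b_i(s)-\tfrac12+H(\gamma)\big)
 -\gamma^2\int_s^n\omega(\Psi)\dd\psi(q_i).
\]
This also holds if $p_i=0$, when $Z_i=0$. The integrals add up to
$W(\Psi(s))\le W(s)$. So~\eqref{eq:split} yields
\begin{equation}\label{eq:master}
 \Rev(s)\ge Y+\frac13\sum_ip_ib_i(s)-\frac s2+sH(\gamma)-\gamma^2W(s).
\end{equation}

\paragraph{Step 3: comparison with $Q(s)$.}
Let $\sigma_2=\sum_ip_i^2$ and $\sigma_3=\sum_ip_i^3$. The second and third
elementary symmetric polynomials of $(p_i)$ are $e_2=(s^2-\sigma_2)/2$ and
$e_3=(s^3-3s\sigma_2+2\sigma_3)/6$. For integers $K\ge0$ we have
$\ind{K\ge2}+\frac23\ind{K=1}\ge K(5-K)/6$, and hence
\begin{equation}\label{eq:Y}
 Y\ge\tfrac23s-\tfrac13e_2 .
\end{equation}
On $[0,1]$ we have
$(1-p)e^p=1-\sum_{j\ge2}\frac{j-1}{j!}p^j\ge1-\frac{p^2+p^3}2\ge0$. Multiplying
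these bounds gives
\begin{equation}\label{eq:Q}
 Q(s)\le1-e^{-s}\Big(1-\frac{\sigma_2+\sigma_3}2\Big)^+ .
\end{equation}

\textbf{Case 1: $s\le1$.} Here $\Lambda(s)\le1$ for every $i$, so
$\sum_ip_ib_i(s)\ge\sum_ip_iB_i(s)=s-2e_2+3e_3$. Then
\eqref{eq:master}--\eqref{eq:Q} give
\[
 \Rev(s)-\tfrac12Q(s)\ge f_\gamma(s)-(\alpha_2\sigma_2-\alpha_3\sigma_3),
\]
where $\alpha_2=\frac{e^{-s}}4-\frac{1-s}2$, $\alpha_3=\frac13-\frac{e^{-s}}4>0$,
and
\[
 f_\gamma(s)=sH(\gamma)-\gamma^2W(s)-\Delta(s),\qquad
 \Delta(s)=\frac{1-e^{-s}}2-\frac s2+\frac{s^2}2-\frac{s^3}6 .
\]
As a function of $s$, the coefficient $\alpha_2$ is increasing and convex,
negative at $3/4$, and below $0.092$ at $1$. So $\alpha_2\le0.368\,(s-3/4)^+$.
For $s\ge3/4$ we also have $\alpha_3\ge0.215$. Since
$\alpha_2p^2-\alpha_3p^3\le p\,(\alpha_2^+)^2/(4\alpha_3)$ and $\sum_ip_i\le1$,
we obtain $\alpha_2\sigma_2-\alpha_3\sigma_3\le0.16\,((s-3/4)^+)^2$. The
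following one-variable inequality, proved in Appendix~\ref{app:calculus},
completes this case.

\begin{claim}\label{clm:calculus}
For every $s\in(0,1]$ there is $\gamma\in(0,0.95]$ with
$f_\gamma(s)\ge0.16\,((s-3/4)^+)^2$.
\end{claim}

\textbf{Case 2: $s>1$.} Now $W(s)=\frac1{6(1+s)^2}$. We take
$\gamma=(1+s)/\sqrt3$ and use $b_i\ge1/2$ in~\eqref{eq:master}:
\begin{equation}\label{eq:large}
 \Rev(s)\ge Y-\frac{2s}{9(1+s)}-\frac1{18}.
\end{equation}
By~\eqref{eq:Q} and $\sigma_3\le\sigma_2$, every $\lambda>0$ satisfies
\begin{equation}\label{eq:absorb}
 \lambda\sigma_2-\tfrac12Q(s)\ge-\tfrac12+\min\{\lambda,\ e^{-s}/2\}.
\end{equation}

\textbf{Case 2.(a): $s=1+z$ with $z\le1$.} We combine \eqref{eq:Y},
\eqref{eq:large} and \eqref{eq:absorb} with $\lambda=1/6$. The minimum
in~\eqref{eq:absorb} is at least $e^{-z}/6\ge(1-z+z^2/3)/6$, so
\[
 \Rev(s)-\tfrac12Q(s)\ge\frac{z(2-z)}6+\frac{1-z+z^2/3}6-\frac16-\frac z{9(2+z)}
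 \ge\frac{z(1-z)}9\ge0 .
\]

\textbf{Case 2.(b): $s\ge2$.} The polynomial $1-(1-\frac K{1+s})^2$ is at most
$1$, vanishes at $K=0$, and is at most $5/9$ at $K=1$. Taking its expectation
gives $Y\ge\frac s{1+s}+\frac{\sigma_2}{(1+s)^2}$. We use \eqref{eq:large} and
\eqref{eq:absorb} with $\lambda=(1+s)^{-2}\ge e^{-s}/2$:
\[
 \Rev(s)-\tfrac12Q(s)\ge\frac79\cdot\frac s{1+s}-\frac59+\frac{e^{-s}}2 .
\]
For $s\ge5/2$ the first two terms have a nonnegative sum. For $2\le s\le5/2$ the
right side is at least $-\frac1{27}+\frac12e^{-5/2}>0$. This proves
Theorem~\ref{thm:main}.
\end{proof}

\section{Robustness under Higher Degrees of Independence}

\begin{theorem}\label{thm:rate}
For every $k\ge3$,
\[
 \eps_{k-2}\le1-\frac1{c(k)}\le\eps_{k-2}\ln\frac e{\eps_{k-2}}
 \qquad\text{and}\qquad
 \frac{\Phi^{1-k}}{\sqrt5}\le c(k)-1\le O\big(k^8\,\Phi^{-k}\big).
\]
\end{theorem}

The first inequality is Theorem~\ref{thm:lower}, and the second is
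Lemma~\ref{lem:reduce}. Since $1\le c(k)\le2$, the other two then follow from
the estimates of $\eps_d$ in Lemmas~\ref{lem:bessel} and~\ref{lem:fekete}.

\subsection{Reduction to the Moment Problem}

\begin{lemma}\label{lem:reduce}
Let $\F$ be $k$-wise independent, $k\ge3$, and let $\eps=\eps_{k-2}$. Then
$\Myer(\F)\ge(1-\eps\ln\frac e\eps)\,\Myer(\Find)$.
\end{lemma}
\begin{proof}
Let $\lambda_j(t)=-\ln(1-q_j(t))$ and $a_i(t)=\sum_{j\ne i}\lambda_j(t)$.
Condition on $T_i$ and on $T_j=t$, where $a_i(t)<\infty$. The events
$\{T_l\le t\}$ for $l\ne i,j$ are then $(k-2)$-wise independent. Let $P$ be the
probability that none of them occurs.

Let $N_l=0$ if $T_l>t$. Otherwise draw $N_l$ independently from
$\pi_{\lambda_l(t)}$ conditioned to be positive. Add an independent
$N_j\sim\pi_{\lambda_j(t)}$. These Poisson variables are $(k-2)$-wise
independent, so their sum has the same first $k-2$ moments as $\pi_{a_i(t)}$.
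The sum vanishes with probability $(1-q_j(t))P$, which is therefore at least
$L_{k-2}(a_i(t))$.

We now integrate over the winner $i$ and the runner-up $j$, using
$\mathrm dq_j=(1-q_j)\dd\lambda_j$:
\[
 \Rev(s)\ge\sum_i\int q_i(\min\{s,t\})\,L_{k-2}(a_i(t))\dd a_i(t).
\]
With $e^{-a}$ in place of $L_{k-2}(a)$, the right side would equal
$\sum_i\Pr_{\Find}[T_i\le\min\{s,M_i\}]=Q(s)$. Hence
$\Rev(s)\ge Q(s)-\eps\sum_iq_i(s)=Q(s)-\eps s$.

Let $s_0=\ln(1/\eps)$. For $s\le s_0$ we have
$s\le(1+s)(1-e^{-s})\le(1+s_0)Q(s)$. For $s>s_0$ we have
$\Rev(s)\ge\Rev(s_0)\ge1-\eps-\eps s_0$. In both cases
$\Rev(s)\ge(1-\eps(1+s_0))Q(s)$, and Lemma~\ref{lem:layers} applies.
\end{proof}

\subsection{The Golden Ratio}

We need three classical facts on the Bessel functions $J_l$ of integer
order~\cite[\S\S2.1, 2.2, 13.2]{Watson}. They have the generating function
$e^{a(\zeta-1/\zeta)}=\sum_{l\in\mathbb Z}J_l(2a)\zeta^l$. They satisfy
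$|J_{-l}|=|J_l|\le1$ on the real line. Finally,
$\int_0^\infty e^{-a}J_l(2a)\dd a=\Phi^{-l}/\sqrt5$ for $l\ge0$.

\begin{lemma}\label{lem:bessel}
$\eps_d\ge\Phi^{-d-1}/\sqrt5$.
\end{lemma}
\begin{proof}
Let $\mu(j)=\pi_a(j)J_{j-d-1}(2a)$. The factorial moment
$\sum_jj(j-1)\cdots(j-l+1)\mu(j)$ is the coefficient of $\zeta^{-d-1}$ in
\[
 (a/\zeta)^l\,e^{-a+a/\zeta}\cdot e^{a(\zeta-1/\zeta)}
 =a^l\zeta^{-l}e^{-a+a\zeta},
\]
so it vanishes for $0\le l\le d$. As $|\mu|\le\pi_a$, both $\pi_a+\mu$ and
$\pi_a-\mu$ are probability distributions with the same first $d$ moments as
$\pi_a$. Thus $e^{-a}-L_d(a)\ge|\mu(0)|\ge e^{-a}J_{d+1}(2a)$, and we integrate
over $a$.
\end{proof}

\begin{lemma}\label{lem:fekete}
$\eps_d=O(d^7\Phi^{-d})$.
\end{lemma}
\begin{proof}
Assume $d\ge3$ and let $m=\lfloor(d-1)/2\rfloor$. The range $a\ge2m\ln\Phi$
contributes at most $\Phi^{-2m}$ to $\eps_d$. So fix $a=2b$ with
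$0<b<m\ln\Phi$, and note that $a<m$. It suffices to prove
$e^{-a}-L_d(a)=O(m^6\Phi^{-2m})$ uniformly in $a$.

\begin{claim}\label{clm:nodes}
There is a set $S$ of $m$ positive integers such that
$\pi_b(j)\prod_{x\in S}|1-j/x|\le j\,\Phi^{-m}$ for all integers $j\ge1$.
\end{claim}
\begin{proof}
Let $S$ maximize $\prod_{x<y}(y-x)\prod_x\pi_b(x)$ over the sets of $m$ positive
integers. A maximizer exists because $\pi_b$ decays faster than any power. Put
$S_0=S\cup\{0\}$ and
\[
 \mu(x)=\prod_{y\in S_0\setminus\{x\}}\frac1{x-y},\qquad
 f(z)=\sum_{x\in S_0}\mu(x)z^x,\qquad
 C=\max_{x\in S_0}\frac{|\mu(x)|}{\pi_b(x)} .
\]
The divided difference $\mu$ annihilates polynomials of degree below $m$, so $f$
has a zero of order at least $m$ at $z=1$. Also $|f(z)|\le Ce^{b(|z|-1)}$.

Let $\rho=1/\Phi$, so that $1-\rho^2=\rho$, and let
$z(\zeta)=\rho\zeta/(1-\rho\zeta)^2$. This map is analytic on the closed unit
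disk, with $z(0)=0$ and $z(\rho)=1$. The mean of $|z(\zeta)|$ on the unit circle
is $\rho/(1-\rho^2)=1$. Jensen's formula for $f(z(\zeta))$ therefore gives
\[
 \ln|\mu(0)|+m\ln(1/\rho)\le\ln C,\qquad\text{that is,}\qquad
 |\mu(0)|\le C\,\Phi^{-m}.
\]
Since $\Phi^{-m}<\pi_b(0)$, the maximum $C$ is attained at some $x^*\in S$. The
claim is trivial for $j\in S$. For $j\notin S$, replacing $x^*$ by $j$ does not
increase the objective, so
\[
 \pi_b(j)\prod_{x\in S\setminus\{x^*\}}|j-x|
 \le\pi_b(x^*)\prod_{x\in S\setminus\{x^*\}}|x^*-x|=\frac1{Cx^*}.
\]
Multiply by $|j-x^*|\,|\mu(0)|$, and use $|\mu(0)|=1/\prod_{x\in S}x$ and
$|j-x^*|/x^*\le j$.
\end{proof}

Consider the following polynomial of degree $2m+1\le d$:
\[
 R(l)=(1-l)\prod_{x\in S}\Big(1-\frac l{2x}\Big)\Big(1-\frac l{2x+1}\Big).
\]
It has $R(0)=1$ and $R(l)\le0$ for all integers $l\ge1$. So every $\nu$ in the
definition of $L_d(a)$ satisfies
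$\nu(0)\ge\sum_lR(l)\nu(l)=\sum_lR(l)\pi_a(l)$, and
\[
 e^{-a}-L_d(a)\le\sum_{l\ge2}|R(l)|\,\pi_a(l).
\]

Let $l\in\{2j,2j+1\}$ with $j\ge1$. If $j\in S$, then $R(l)=0$. Otherwise the
$i$-th smallest of the distances $|x-j|$ is at least $i/2$, and hence
\[
 |R(l)|\le l\prod_{x\in S}\Big(1-\frac jx\Big)^2\Big(1+\frac1{2|x-j|}\Big)
 \le l\,(m+1)\prod_{x\in S}\Big(1-\frac jx\Big)^2 .
\]
Moreover $\pi_a(2j)=\pi_b(j)^2\,4^j/\binom{2j}j\le(2j+1)\pi_b(j)^2$, and thus
$\pi_a(2j+1)\le a\,\pi_b(j)^2$. By Claim~\ref{clm:nodes}, each term with
$l\le11m$ is $O(m^5\Phi^{-2m})$.

For $l>11m$ we use that the roots of $R$ are distinct positive integers, which
gives $|R(l)|\le\binom{l+2m+1}{2m+1}\le2^{l+2m+1}$. Since
$\pi_a(l)\le(ea/l)^l\le4^{-l}$, these terms add up to at most
$2^{1-9m}\le\Phi^{-2m}$. This proves the lemma and Theorem~\ref{thm:rate}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} S.~Abdallah and D.~Wajc. Price of ignorance in pairwise-independent
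prophet inequalities. arXiv:2612.01408, 2026.
\bibitem{BGP} I.~Benjamini, O.~Gurel-Gurevich, and R.~Peled. On $k$-wise
independent distributions and Boolean functions. arXiv:1201.3261, 2012.
\bibitem{BP} E.~Boros and A.~Pr\'ekopa. Closed form two-sided bounds for
probabilities that at least $r$ and exactly $r$ out of $n$ events occur.
\emph{Math. Oper. Res.}, 14:317--342, 1989.
\bibitem{CGLW} I.~Caragiannis, N.~Gravin, P.~Lu, and Z.~Wang. Relaxing the
independence assumption in sequential posted pricing, prophet inequality, and
random bipartite matching. In \emph{WINE}, 2021.
\bibitem{DKP} S.~Dughmi, Y.~H. Kalayci, and N.~Patel. Limitations of stochastic
selection with pairwise independent priors. In \emph{STOC}, 2024.
arXiv:2310.05240.
\bibitem{EGLNV} G.~Even, O.~Goldreich, M.~Luby, N.~Nisan, and
B.~Veli\v{c}kovi\'c. Efficient approximation of product distributions.
\emph{Random Structures \& Algorithms}, 13:1--16, 1998.
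\bibitem{GW} N.~Gravin and Z.~Wang. On robustness to $k$-wise independence of
optimal Bayesian mechanisms. arXiv:2409.08547, 2024.
\bibitem{GHKL} A.~Gupta, J.~Hu, G.~Kehne, and R.~Levin. Pairwise-independent
contention resolution. In \emph{IPCO}, 2024. arXiv:2406.15876.
\bibitem{Indyk} P.~Indyk. A small approximately min-wise independent family of
hash functions. \emph{J. Algorithms}, 38:84--90, 2001.
\bibitem{Myerson} R.~B. Myerson. Optimal auction design.
\emph{Math. Oper. Res.}, 6:58--73, 1981.
\bibitem{PT} M.~P\u{a}tra\c{s}cu and M.~Thorup. On the $k$-independence required
by linear probing and minwise independence. In \emph{ICALP}, 2010.
\bibitem{PYY} R.~Peled, A.~Yadin, and A.~Yehudayoff. The maximal probability
that $k$-wise independent bits are all $1$. arXiv:0801.0059, 2008.
\bibitem{ST} E.~B. Saff and V.~Totik. \emph{Logarithmic Potentials with External
Fields}. Springer, 1997.
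\bibitem{Watson} G.~N. Watson. \emph{A Treatise on the Theory of Bessel
Functions}. Cambridge University Press, second edition, 1944.
\end{thebibliography}

\appendix

\section{Proof of Claim~\ref{clm:charge}}\label{app:charge}

For $A=1$, integrate~\eqref{eq:amgm} with $\beta=\gamma w$. So let
$\gamma\le0.95$ and $z=\sqrt A$. The left side $\mathcal L$ of the claim is
nondecreasing in $y$ for $y\ge3/8$, so we may assume $y\le3/8$. Put
$\lambda=\frac{64}9y^2\in[0,1]$ and $g=\min\{2/3,1/r\}$.

\textbf{Case 1: $\gamma(z+1)\le27/8$.} Since $\int_0^{1/2}w^2\dd w=1/24$,
\[
 \mathcal L=\int_0^y\big[Ag+\gamma^2w^2(r-1)\big]\dd w
 +\int_y^{1/2}\big[g+\gamma^2w^2(r-1)\big]\dd w-\frac8{27}\gamma^2y^2(z^2-1).
\]
By~\eqref{eq:amgm} the second integrand is at least $\chi(\gamma w)$. In the
first integral $\gamma w\le3/8<\beta_0$, so its integrand is at least
$A\,\chi(\gamma w/z)=\chi(\gamma w)+2\gamma w(z-1)$. Therefore
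\[
 \mathcal L\ge H(\gamma)+\gamma y^2(z-1)\Big(1-\frac8{27}\gamma(z+1)\Big)
 \ge H(\gamma).
\]

\textbf{Case 2: $\gamma(z+1)>27/8$.} Then $\gamma z>2$, so $A>4$ and $g=1/r$.
Dropping the nonnegative contribution of $w>y$ gives
\[
 \mathcal L\ge\int_0^y\Big[\frac Ar+\gamma^2w^2(r-A)\Big]\dd w
 +(1-\lambda)\frac{\gamma^2(A-1)}{24}.
\]
The integrand is at least $\frac Ar+4w^2(\frac rA-1)\ge4w-4w^2$. So the integral
is at least $2y^2-\frac43y^3\ge\frac32y^2\ge\lambda/5$. Next,
\[
 \gamma^2(A-1)=\gamma(z+1)\cdot\gamma(z-1)
 \ge\tfrac{27}8\big(\tfrac{27}8-1.9\big)>\tfrac{24}5 .
\]
Hence $\mathcal L\ge1/5>H(0.95)\ge H(\gamma)$. \qed

\section{Proof of Claim~\ref{clm:calculus}}\label{app:calculus}

Integrating $\omega$ gives $24W(s)=176/135<4/3$ for $s\le1/2$, and
\[
 24W(s)=2-s-\frac{16}9\Big(\frac8{15}-s+\frac23s^3-\frac15s^5\Big)
 \qquad(1/2\le s\le1).
\]

\textbf{Case 1: $s\le1/2$.} Take $\gamma=3s/(s+4/3)\le9/11<2\beta_0$. Then
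\[
 sH(\gamma)-\gamma^2W(s)\ge\frac{s\gamma}4-\frac{\gamma^2}{24}\Big(s+\frac43\Big)
 =\frac{3s^2}{8(s+4/3)} .
\]
The Taylor series of $e^{-s}$ gives
$\Delta(s)\le\frac{s^2}4-\frac{s^3}{12}-\frac{s^4}{48}+\frac{s^5}{240}
\le s^2\big(\frac14-\frac s{12}-\frac{s^2}{60}\big)$. It remains to check that
\[
 \Big(s+\frac43\Big)\Big(\frac14-\frac s{12}-\frac{s^2}{60}\Big)
 =\frac13+\frac5{36}s-\frac{19}{180}s^2-\frac1{60}s^3\le\frac38 .
\]
This polynomial is increasing on $[0,1/2]$ and equals $539/1440<3/8$ at $s=1/2$.

\textbf{Case 2: $1/2\le s\le1$.} For fixed $\gamma\le1$,
\[
 f_\gamma''(s)=\frac8{27}\gamma^2s(1-s^2)-(1-s)+\frac{e^{-s}}2
 \le\frac{e^{-s}}2-\frac{11}{27}(1-s)\le\frac15 .
\]
The last step holds at both endpoints, and hence throughout by convexity. We
evaluate $f_\gamma$ at five points. The three middle columns are rounded to six
decimals.
\[
\begin{array}{cc|ccc|c}
 \gamma&s&H(\gamma)&24W(s)&\Delta(s)&f_\gamma(s)\\ \hline
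 0.9&1/2&0.190778&1.303704&0.050901&>0.00048\\
 0.9&5/8&0.190778&1.282520&0.074492&>0.0014\\
 0.9&3/4&0.190778&1.219560&0.099754&>0.0021\\
 0.95&3/4&0.198281&1.219560&0.099754&>0.0030\\
 0.95&1&0.198281&1&0.149394&>0.0112
\end{array}
\]
On an interval of length $1/8$, a function with second derivative at most $1/5$
lies at most $\frac15\cdot\frac1{8\cdot64}<0.0004$ below its chord. So
$f_{0.9}>0$ on $[1/2,3/4]$. On $[3/4,1]$ the function
$f_{0.95}(s)-0.16\,(s-3/4)^2$ is concave and positive at both endpoints, and
hence positive throughout. \qed

\end{document}
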